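\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv*}{Conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\It}{\mathcal{I}t}
\newcommand{\Chen}{\mathcal{C}\mathit{hen}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{A Chen model for every component of a mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}

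\begin{abstract}
Let $Y$ be a finite simplicial set and $M$ a simply connected manifold of finite
type. We prove that the generalized iterated integrals of Ginot, Tradler and
Zeinalian compute the real cohomology algebra of every component of $M^Y$,
whatever the dimension of $Y$. We also determine the linear relations among
these integrals. It follows that the kernel of the iterated integral map is
acyclic when $M$ is $\dim(Y)$-connected, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

On the loop space of a manifold $M$, the iterated integral of forms
$a_1,\dots,a_k$ is an integral over the times $0\le t_1\le\dots\le t_k\le1$ at
which the forms are evaluated. Each differential $dt_j$ has to be supplied by
$a_j$. So the integral vanishes when some $a_j$ is a function, and
differentiating this identity gives the rule of integration by parts. Dividing
out these relations leads to Chen's normalized complex, which is the link between
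the Hochschild complex and an actual algebra of forms on the loop space; see
\cite{C1,C2,GJP}.

If the circle is replaced by a simplicial set $Y$, one form may depend on several
times, and several forms may depend on the same time. For the $2$-sphere, an
iterated integral can be drawn as a graph whose vertices are the times and whose
edges carry forms, for instance
\[
t_1\overset{a}{\text{------}}t_2\qquad\quad
t_3\overset{b}{\text{------}}t_4\overset{c}{\text{------}}t_5 .
\]
If $a$ is a $1$-form, it cannot supply both $dt_1$ and $dt_2$, and the integral
is zero however large the degrees of $b$ and $c$ are. We call a tensor
\emph{deficient} if some set of times is undersupplied in this way; see
Definition~\ref{D:def}. We shall see that deficient tensors account for almost
all relations.

\smallskip

Iterated integrals over a simplicial set were introduced by Ginot, Tradler and
Zeinalian \cite{GTZ}. They give an algebra map
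$\It\colon CH^Y(\Omega(M))\to\Omega(M^Y)$, defined on Pirashvili's higher
Hochschild complex \cite{Pi}, whose image is denoted by $\Chen(M^Y)$. The model
theorem of \cite[\S2.5]{GTZ}, which builds on \cite{PT}, says that $\It$ is a
quasi-isomorphism if $M$ is $\dim(Y)$-connected. This leaves two problems. First,
the theorem does not determine the cohomology of $\Chen(M^Y)$ itself. For that one
needs $\Ker\It$ to be acyclic, which is conjectured in the last remark of
\cite[\S2.5]{GTZ}. Second, the hypothesis excludes basic examples, such as maps
from a surface to $\mathbb{CP}^n$. It cannot simply be dropped: for $Y=S^4$ and
$M=S^3$ the Hochschild complex has a nonzero cohomology class of degree $-1$.
Connectivity hypotheses also appear in the later iterated integral models of
\cite{GTZ2,WY}.

We solve both problems for simply connected $M$ of finite type. Our main result,
Theorem~\ref{T:main}, states that for \emph{every} finite $Y$ and \emph{every}
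component $M^Y_f$ of the mapping space,
\begin{itemize}
\item[i)] the inclusion $\Chen(M^Y_f)\subset\Omega(M^Y_f)$ is a
quasi-isomorphism, so that iterated integrals compute the algebra
$H^\bullet(M^Y_f;\R)$;
\item[ii)] the relations among iterated integrals on $M^Y_f$ are spanned by the
deficient tensors, their differentials, and the multiples of finitely many
elements of degree zero.
\end{itemize}
Thus the failure of the Hochschild complex outside the connectivity range is
entirely due to the kernel of $\It$. The conjecture of \cite{GTZ} and their model
theorem both follow, under a weaker hypothesis; see Corollary~\ref{C:conj}. For
surfaces the presentation in ii) is completely explicit; see
Corollary~\ref{C:surf}.

Abstract algebraic models for the components of a mapping space are well known,
from the work of Haefliger \cite{Hae}, Bousfield--Peterson--Smith \cite{BPS} and
Brown--Szczarba \cite{BS}; see \cite{Be,CF} for Lie models. In \cite{BS} a
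component is selected by dividing out generators of negative degree and
specializing those of degree zero, and ii) can be seen as an analogue of that
procedure. These models do not describe the algebra of iterated integrals. That
algebra is also the origin of the mapping space signatures of \cite{GLNO}. To our
knowledge, i) and ii) are new for $\dim Y\ge2$, even when $M$ is highly
connected. We do not treat targets with nontrivial fundamental group, nor the
surface product of \cite{GTZ}.

\smallskip

Section~\ref{S:defs} contains the definitions and the statement. In
Section~\ref{S:multi} we solve a multilinear version of the problem, in which the
forms on $M$ are replaced by independent test forms on $Y$. The main point is that
on a single simplex the relations turn into the Orlik--Solomon relations of a
hyperplane arrangement. In Section~\ref{S:proof} we deduce the theorem for the
minimal model of $M$, by induction on the Postnikov tower as in \cite{Th,Hae}. We
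then pass to the de Rham algebra, using a filtration by configurations of points
in the manner of Bendersky--Gitler \cite{BG}. Section~\ref{S:app} gives the
applications.

\begin{conv*}\quad
\begin{itemize}
\item[-] Vector spaces and unspecified coefficients are real. Differentials have
degree $+1$, so a $k$-chain has degree $-k$. Signs follow the Koszul rule, and
fibre integrals are signed so as to be cochain maps. We write cdga for
commutative differential graded algebra, and $S(V)$ for the free graded
commutative algebra on $V$.
\item[-] $Y$ is a nonempty simplicial set with finitely many nondegenerate
simplices. $M$ is a smooth manifold without boundary. It is of \emph{finite type}
if its integral homology is finitely generated, for instance if it is compact.
\item[-] Maps and forms on a simplex are smooth up to the boundary. In \cite{GTZ}
plots are only required to be smooth on open simplices; our convention ensures
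that all the integrals converge.
\item[-] We use the standard homotopy theory of Sullivan algebras
\cite{Su,BoG,FHT} freely.
\end{itemize}
\end{conv*}

\section{Iterated integrals and their relations}\label{S:defs}

\subsection{Forms on mapping spaces}\label{S:forms}

We first fix notation. Let $\Delta^k=\{0\le t_1\le\dots\le t_k\le1\}$. A simplex
$y\in Y_k$ is a degeneracy of a unique nondegenerate simplex $\sigma$. As a map
$\Delta^k\to|Y|$, it is the projection onto the coordinates $t_j$, $j\in E(y)$,
followed by $\sigma$. This defines a subset $E(y)\subset\{1,\dots,k\}$ of
cardinality $\dim\sigma$.

For a simplicial set $T$, let $\Omega(T)$ be the cdga of compatible smooth forms
on its simplices. For $U$ open in a Euclidean space, let $\Omega(U\times Y)$
consist of the compatible families of smooth forms $y^*\omega$ on
$U\times\Delta^k$, $y\in Y_k$. A form, or a linear map with values in forms, is
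\emph{supported in} $O\subset|Y|$ if it vanishes outside $U\times C$ for some
compact $C\subset O$.

Forms extend from simplicial subsets, also with parameters in $U$, and the de
Rham theorem holds; see \cite[\S7]{Su} and \cite[\S\S10--11]{FHT}. Hence
$\Omega^0(Y)$ separates points. It is therefore dense in the continuous functions
on $|Y|$ and contains cutoff functions. We often use the following consequence.
\begin{itemize}
\item[(E)] Let $\sigma$ be a nondegenerate $n$-simplex, and let $\omega$ be a form
on $U\times\Delta^n$ vanishing outside $U\times C$, where $C$ is compact in the
interior. Then $\omega$ extends to a form on $U\times Y$ which is zero on the other
nondegenerate simplices of dimension $\le n$ and is supported in any prescribed
neighbourhood of $\sigma(C)$.
\end{itemize}

A \emph{plot} is a map $\phi\colon U\times|Y|\to M$ which is smooth on each
$U\times\Delta^k$, and $M^Y$ is the set of plots with $U$ a point. A form on $M^Y$
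assigns to each plot a form on $U$, compatibly with smooth changes of parameter.
It is determined by the plots with convex domain, and after the next lemma $U$
will always be convex. Let $M^Y_f$ be the set of elements homotopic to
$f\in M^Y$. We write $\Sing^\infty$ for the simplicial set of those singular
simplices that extend to plots.

\begin{lem}\label{L:smooth}
The map $\Sing^\infty(M^Y)\to\Map(Y,\Sing M)$ is a homology isomorphism, and
$\Omega(M^Y)\to\Omega(\Sing^\infty(M^Y))$ is a quasi-isomorphism. In particular,
any two points of $M^Y_f$ are joined by a chain of smooth paths.
\end{lem}

\begin{proof}
The argument is standard; compare \cite{Pa}. By smooth homotopy invariance we may
replace $M$ by an open tubular neighbourhood in some $\R^n$. The continuous maps
$|Y|\to M$ then form an open subset of a Banach space, which we cover by balls.
A nonempty finite intersection of these balls is convex, and by density it meets
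$M^Y$ in a nonempty convex set. On such sets all the complexes in question have
the (co)homology of a point. We conclude by comparing the \v Cech double
complexes. For chains this uses subdivision. For forms it uses smooth partitions
of unity, which we obtain from the separable Hilbert completion of
$\Omega^0(Y)^n$ for a Sobolev norm dominating the supremum norm.
\end{proof}

\begin{defn}
For a nonnegatively graded cdga $A$, let $A^{\otimes Y}$ be the simplicial cdga
$[k]\mapsto A^{\otimes Y_k}$. We write $N$ for the normalized total complex of a
simplicial cochain complex, $D$ for its differential, and
$CH^Y(A)=N(A^{\otimes Y})$. This is a cdga for the shuffle product. A cdga map
$\theta\colon A\to\Omega(U\times Y)$ defines a cdga map
\begin{equation}\label{eq:It}
\It_\theta\colon CH^Y(A)\to\Omega(U),\qquad
\bigotimes_{y\in Y_k}a_y\longmapsto
\int_{\Delta^k}\bigwedge_{y\in Y_k}y^*\theta(a_y);
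\end{equation}
see \cite[\S\S2.2, 2.4]{GTZ}. Taking $\theta=\phi^*$ for all plots $\phi$ of
$M^Y_f$ gives $\It_f\colon CH^Y(\Omega(M))\to\Omega(M^Y_f)$. Its image is denoted
by $\Chen(M^Y_f)$.
\end{defn}

\begin{remk}\label{R:simp}
For any simplicial set $T$, formula \eqref{eq:It} also turns a cdga map
$A\to\Omega(T\times Y)$ into a cdga map $CH^Y(A)\to\Omega(T)$. Here the integrand
on $\Delta^m\times\Delta^k$ is only smooth on each simplex of the shuffle
triangulation. On such a simplex, each group of fibre variables ranges between two
consecutive base coordinates, and rescaling these variables shows that the
integral is smooth on $\Delta^m$.
\end{remk}

\subsection{Deficient tensors}

A \emph{monomial} of simplicial degree $k$ is a tensor product of homogeneous
elements $a_i$ of nonnegative degree, each attached to a simplex $y_i\in Y_k$.

\begin{defn}\label{D:def}
A monomial is \emph{deficient} if there is a subset $J\subset\{1,\dots,k\}$ with
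\[
\sum_{i\,:\,E(y_i)\cap J\ne\emptyset}|a_i|<\#J .
\]
In a complex spanned by monomials, $\Def$ denotes the span of the deficient ones.
\end{defn}

A form pulled back along $y_i$ involves only the $dt_j$ with $j\in E(y_i)$. So the
integrand of a deficient monomial has no term containing all the $dt_j$, $j\in J$.
Consequently \emph{all the integration maps in this paper vanish on
$\Def+D\Def$}.

\begin{ex}
For $Y=\Delta[1]/\partial\Delta[1]$, a monomial $a_0\otimes\dots\otimes a_k$ is
deficient exactly when one of $a_1,\dots,a_k$ has degree zero. Thus $\Def+D\Def$
consists of Chen's relations. For $Y=\Delta[2]/\partial\Delta[2]$, the
$k$-simplices other than the base point correspond to the pairs $i<j$ in
$\{1,\dots,k\}$, and we obtain the graphs of the introduction.
\end{ex}

\subsection{The Chen complex as a model}

We can now state the main result.

\begin{thm}\label{T:main}
Let $Y$ be a finite simplicial set, $M$ a simply connected manifold of finite
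type, and $f\in M^Y$.
\begin{itemize}
\item[i)] The inclusion $\Chen(M^Y_f)\subset\Omega(M^Y_f)$ is a quasi-isomorphism.
Integration identifies the cohomology algebra of $\Chen(M^Y_f)$ with the real
singular cohomology of the component of $f$ in the space of continuous maps
$|Y|\to M$.
\item[ii)] There are elements $r_1,\dots,r_l\in CH^Y(\Omega(M))$ of degree zero,
with $l\le\sum_{p\ge2}\dim H_p(Y)\cdot\operatorname{rank}\pi_p(M)$, such that
\[
\Ker\It_f=\Def+D\Def+\sum_{i=1}^l r_i\cdot CH^Y(\Omega(M)).
\]
\end{itemize}
\end{thm}

The proof is completed in Section~\ref{S:end}. The $r_i$ are constructed in
Proposition~\ref{P:minimal}.

\begin{remk}
In \cite{GTZ} the map $\It$ is defined on the unnormalized complex. The degenerate
tensors form an acyclic subcomplex spanned by deficient monomials, so all our
statements about $\Ker\It$ hold for that complex too.
\end{remk}

\section{Multilinear iterated integrals}\label{S:multi}

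In this section we determine the relations among integrals of independent forms
on $Y$. We treat first arbitrary forms and then closed forms.

\subsection{Systems of test forms}

The following language lets us vary some of the factors in an integral while
keeping the others unspecified.

\begin{defn}
A \emph{system} is a simplicial cochain complex $R$ together with, for each $U$, a
set of simplicial cochain maps $\tau\colon R_\bullet\to\Omega(U\times\Delta^\bullet)$
called \emph{tests}. Tests are required to be stable under pullback along the
projections $U\times\R^n\to U$. A test gives a cochain map
$\int\tau\colon N(R)\to\Omega(U)$, and we put
\[
K(R)=\bigcap_\tau\Ker\textstyle\int\tau,\qquad Q(R)=N(R)/K(R).
\]
The tensor product of two systems is formed in each simplicial degree. Its tests
are the products $\tau\wedge\tau'$ of tests over the same $U$.
\end{defn}

We write $\times\colon N(R)\otimes N(R')\to N(R\otimes R')$ for the shuffle map.
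The shuffle triangulation of a product of simplices gives
\begin{equation}\label{eq:fubini}
\textstyle\int(\tau\wedge\tau')(x\times x')=\int\tau(x)\wedge\int\tau'(x').
\end{equation}

For a nonnegatively graded complex $P$, let $P[Y]$ be the system
$[k]\mapsto\R[Y_k]\otimes P$ whose tests are the maps $y\otimes a\mapsto y^*\eta(a)$,
for all cochain maps $\eta\colon P\to\Omega(U\times Y)$.

\begin{defn}
Let $P_1,\dots,P_s$ be acyclic nonnegatively graded complexes, and let
$0\le r\le s$. The associated \emph{basic system} is the quotient of
$P_1[Y]\otimes\dots\otimes P_s[Y]$ by the monomials with $y_i=y_j$ for some
$i<j\le r$. Its tests are the products $\eta_1\wedge\dots\wedge\eta_s$ in which
$\eta_1,\dots,\eta_r$ are supported in pairwise disjoint open subsets of $|Y|$.
For $s=0$ it is the constant system $\R$.
\end{defn}

\subsection{Arbitrary forms and the Orlik--Solomon relations}

We use the theorem of Brieskorn and Orlik--Solomon in the following form; see
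\cite{OS} and \cite[\S3.5]{OT}. \emph{Let $\mu_1,\dots,\mu_s$ be nonzero linear
forms on a real vector space. The kernel of the map from the exterior algebra
$\Lambda(\varepsilon_1,\dots,\varepsilon_s)$ to rational differential forms given
by $\varepsilon_i\mapsto d\mu_i/\mu_i$ is spanned by the elements $\varepsilon_J$
and $\partial\varepsilon_J$ for which $(\mu_i)_{i\in J}$ is linearly dependent.}
Here $\varepsilon_J=\prod_{i\in J}\varepsilon_i$, and $\partial$ is the derivation
with $\partial\varepsilon_i=1$. Proportional forms are allowed; they contribute
the relations $\varepsilon_i-\varepsilon_j$.

\begin{prop}\label{P:basic}
For every basic system $R$ we have $K(R)=\Def+D\Def$.
\end{prop}

\begin{proof}
The case $s=0$ is trivial. Each $P_i$ is a direct sum of two-dimensional acyclic
complexes, and tests can be composed with the projections onto the summands. So we
may assume that $P_i$ has basis $a_i,da_i$, with $|a_i|=p_i\ge0$. A cochain map
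$\eta_i$ is then an arbitrary $p_i$-form $\omega_i=\eta_i(a_i)$. The differentials
$d_1,\dots,d_s$ of the factors generate an exterior algebra $\Lambda$, over which
$P_1\otimes\dots\otimes P_s$ is free on $a=a_1\otimes\dots\otimes a_s$. Put
$\delta=\sum d_i$.

Write a homogeneous element of $K(R)$ as $x=\sum_c c\otimes\lambda_c a$, where $c$
runs over the nondegenerate simplices of $Y^s$ outside the diagonals that were
divided out. Choose $c=(y_1,\dots,y_s)$ of maximal dimension $k$ with
$\lambda=\lambda_c\ne0$. As $c$ is nondegenerate, the sets $E_i=E(y_i)$ cover
$\{1,\dots,k\}$. Let $\Lambda_c\subset\Lambda$ be spanned by the monomials $d_I$,
$I\subset\{1,\dots,s\}$, for which $c\otimes d_Ia$ is deficient. We will prove that
\begin{equation}\label{eq:claim}
\lambda\in\Lambda_c+\delta\Lambda_c .
\end{equation}
This suffices. Indeed, if $\lambda=\lambda'+\delta\lambda''$, then subtracting
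$c\otimes\lambda'a\pm D(c\otimes\lambda''a)$ from $x$ removes $c$ and otherwise
changes only the coefficients of simplices of lower dimension.

\smallskip\noindent\emph{Step 1: reduction to linear algebra.}
Let $t^0$ be an interior point of $\Delta^k$. The point $c(t^0)\in|Y|^s$ has a
product neighbourhood $O_1\times\dots\times O_s$ that misses the diagonals in
question and all the other closed simplices occurring in $x$. In particular
$O_1,\dots,O_r$ are disjoint. By (E) we obtain
\begin{equation}\label{eq:null}
\int_{\R^k}(\eta_1\wedge\dots\wedge\eta_s)(\lambda a)=0
\end{equation}
for all forms $\omega_i$ on $U\times\R^{E_i}$ supported close to the projection of
$t^0$. Translations and partitions of unity extend \eqref{eq:null} to all
$\omega_i$ with compact support in the direction of $\R^{E_i}$.

We now insert plane waves, as is usual in the study of null Lagrangians
\cite{BCO}. Identify $\R^{E_i}\subset\R^k$ with the span of the $dt_j$, $j\in E_i$.
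Choose $\xi_i\in\R^{E_i}$ with $\sum\xi_i=0$, constant $1$-forms $\nu_i$ on $U$,
and constant $p_i$-forms $\alpha_i$ on $U\times\R^{E_i}$. By multilinearity we may
use the complex forms
\[
\omega_i=\chi_i(\epsilon t)\,e^{\sqrt{-1}\,(\xi_i(t)+\nu_i(u))}\,\alpha_i ,
\]
where $\chi_i\ge0$ is compactly supported on $\R^{E_i}$ and $\chi_i(0)>0$. Since
$\lambda$ is homogeneous, the term of order $\epsilon^{-k}$ in \eqref{eq:null}, as
$\epsilon\to0$, shows that
\begin{equation}\label{eq:symbol}
\lambda(\xi_1+\nu_1,\dots,\xi_s+\nu_s)\wedge\alpha_1\wedge\dots\wedge\alpha_s
\ \text{ has no term divisible by }dt_1\cdots dt_k .
\end{equation}

\smallskip\noindent\emph{Step 2: the arrangement.}
Choose generic vectors $e_{i,1},\dots,e_{i,p_i},x_i\in\R^{E_i}$. Let $Z$ be the
span of all the $e_{i,j}$, let $q=\dim(\R^k/Z)$, and let $\bar x_i$ be the class of
$x_i$ in $\R^k/Z$. A generic matrix with prescribed zero entries has full row rank
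exactly when its rows can be matched to distinct columns through the allowed
entries. By Hall's marriage theorem,
\begin{equation}\label{eq:hall}
d_I\in\Lambda_c\iff(\bar x_i)_{i\in I}\text{ does not span }\R^k/Z .
\end{equation}
Suppose that, for some $i$, the vectors $\bar x_j$ with $j\neq i$ do not span. Then
$\Lambda_c$ contains every $d_I$ with $i\notin I$. The identity
$d_id_I=\delta d_I-\sum_{j\ne i}d_jd_I$ gives $\Lambda_c+\delta\Lambda_c=\Lambda$,
and we are done. So we may assume that the $\bar x_i$ span, and that no coordinate
$\mu_i$ vanishes identically on
\[
F=\Big\{\mu\in\R^s:\sum\mu_i\bar x_i=0\Big\}.
\]

Select a basis of $Z$ among the $e_{i,j}$. This decomposes $Z$ as $\bigoplus Z_i$,
with $Z_i\subset\R^{E_i}$ and $\dim Z_i\le p_i$. Let $\alpha_i$ be the product of
the selected basis of $Z_i$ with $p_i-\dim Z_i$ coordinate differentials of $U$,
and let $\nu_i$ be one more coordinate differential. We take $\dim U$ large and all
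these coordinates distinct. Fix $\mu\in F$ with all $\mu_i\ne0$. Since
$\sum\mu_ix_i\in Z$, there are $\xi_i\in\mu_ix_i+Z_i$ with $\sum\xi_i=0$. Now
\eqref{eq:symbol} says that $\lambda(\mu_1\bar x_1+\nu_1,\dots,\mu_s\bar x_s+\nu_s)$
has zero component in $\Lambda^q(\R^k/Z)\otimes\Lambda(\nu_1,\dots,\nu_s)$.

Let $\ell\colon\R^s\to\R^k/Z$ be the surjection $d_i\mapsto\mu_i\bar x_i$. Complete
a basis of $\Ker\ell$ by vectors $b_1,\dots,b_q$. In this basis, the condition just
obtained says that no monomial of $\lambda$ is divisible by $b_1\cdots b_q$. Let
$(\varepsilon_i)$ be the basis dual to $(d_i)$, and let $*\lambda$ be the
contraction of $\varepsilon_1\cdots\varepsilon_s$ by $\lambda$. The condition then
says that $*\lambda$ restricts to zero on $\Ker\ell$. But $\Ker\ell$ is the image of
the tangent space $T_\mu F$ under $(d\mu_1/\mu_1,\dots,d\mu_s/\mu_s)$. As $\mu$ was
arbitrary, $*\lambda$ lies in the kernel described by the Orlik--Solomon theorem.

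The linear relations among the $\mu_i$ on $F$ have coefficients
$(g(\bar x_i))_i$, for $g\in(\R^k/Z)^*$. Hence $(\mu_i)_{i\in J}$ is dependent
exactly when $(\bar x_i)_{i\notin J}$ does not span. Moreover $*d_I$ is, up to
sign, the complementary monomial, and $*(\delta d_I)=\pm\partial(*d_I)$. Together
with \eqref{eq:hall}, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Closed forms}\label{S:closed}

Let $P$ be a finite-dimensional vector space in degree $p\geq1$, with zero
differential. We choose cycles representing $H_\bullet(Y)$, so that
$H_\bullet(Y)\otimes P\subset N(P[Y])$. A cochain map
$\eta\colon P\to\Omega(U\times Y)$ has a \emph{period} in $(H_p(Y)\otimes P)^*$,
which vanishes exactly when $\eta$ takes values in exact forms.

For a subspace $L\subset(H_p(Y)\otimes P)^*$, let $P_L[Y]$ be $P[Y]$ with only the
tests whose period lies in $L$. Choose a complement $H_L^0$ to the annihilator
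$L^\perp\subset H_p(Y)\otimes P$, and put
\[
H_L=H^0_L\oplus\big(H_{<p}(Y)\otimes P\big).
\]
The first summand has degree zero, and the second lies in positive degrees. Let
$\widetilde P=P\oplus dP$ be the acyclic complex freely generated by $P$, and let
$\pi\colon\widetilde P\to P$ be the projection.

\begin{prop}\label{P:closed}
Let $R$ be any system and $m\ge0$.
\begin{enumerate}
\item The space $K(P_L[Y]^{\otimes m}\otimes R)$ is spanned by
$\pi K(\widetilde P[Y]^{\otimes m}\otimes R)$ and by the shuffle products
$\xi\times x$, with $\xi\in L^\perp$ placed in one of the $m$ factors and $x$
arbitrary.
\item The shuffle map
$H_L^{\otimes m}\otimes Q(R)\to Q(P_L[Y]^{\otimes m}\otimes R)$ is an
$\Sy_m$-equivariant quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R$ is arbitrary and the shuffle map is associative and symmetric, we can
treat the factors one at a time. So let $m=1$.

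\smallskip\noindent\emph{Step 1: a filtration.}
Put $N_Y=N(\R[Y]\otimes R)$. For $x\in N_Y$, $\alpha\in\Omega(Y)$ and a test $\tau$
of $R$, define $\langle x,\alpha,\tau\rangle\in\Omega(U)$ by integrating
$y^*\alpha\wedge\tau(z)$ for each term $y\otimes z$ of $x$. Stokes' formula reads
\begin{equation}\label{eq:stokes}
d\langle x,\alpha,\tau\rangle
=\pm\langle x,d\alpha,\tau\rangle\pm\langle Dx,\alpha,\tau\rangle .
\end{equation}
Let $G^j$ consist of the $x$ with $\langle x,\alpha,\tau\rangle=0$ for all $\tau$
and all $\alpha$ of degree $<j$. Then $G^0=N_Y$ and $DG^{j+1}\subset G^j$. So the
spaces $\gr_j(Y)=G^j/G^{j+1}$ form a complex in which $D$ lowers $j$ by one. By
\eqref{eq:fubini}, the shuffle map induces a map of complexes
\begin{equation}\label{eq:gr}
(C_\bullet(Y)\otimes Q(R),\partial\otimes1)\longrightarrow\gr_\bullet(Y),
\end{equation}
where $C_\bullet$ denotes normalized chains. We claim that it is a
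quasi-isomorphism. To prove this we keep $R$ fixed and let $Y$ vary; the map
\eqref{eq:gr} is natural in $Y$.

As a graded space, $N_Y=\bigoplus_\sigma N_\sigma$, where $N_\sigma$ collects the
terms in which $y$ is a degeneracy of the nondegenerate simplex $\sigma$. The
pairing with $x_\sigma\in N_\sigma$ is defined for all forms on
$\Delta^{\dim\sigma}$. If $\sum x_\sigma\in G^j$, then every $x_\sigma$ annihilates
all such forms of degree $<j$. Otherwise, take $\sigma$ of maximal dimension for
which this fails. By dominated convergence, it fails for a form with compact
support in the interior of the simplex. Extending this form by (E) contradicts
$\sum x_\sigma\in G^j$.

Thus $\gr_j(Y)$ is a direct sum over the $\sigma$ of spaces depending only on
$\dim\sigma$ and $j$. If $Y$ is obtained from $Y'$ by attaching an $n$-simplex, then
$\gr(Y')$ injects into $\gr(Y)$, and the quotient complex is
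$\gr(\Delta[n])/\gr(\partial\Delta[n])$. Induction on the dimension and on the
number of simplices reduces the claim to $Y=\Delta[n]$.

Let $H\colon\Delta[1]\times\Delta[n]\to\Delta[n]$ be a contraction, and let $h$ be
the associated prism operator on $N_Y$. Then
$\langle hx,\alpha,\tau\rangle=\pm\langle x,\int_{\Delta^1}H^*\alpha,\tau\rangle$,
and $\int_{\Delta^1}H^*\alpha$ is smooth by Remark~\ref{R:simp}. Hence
$hG^j\subset G^{j+1}$, and $\gr(\Delta[n])$ is homotopy equivalent to
$\gr(\Delta[0])$. The latter is $Q(R)$, placed at $j=0$. This proves the claim.

As in Deligne's d\'ecalage \cite{De}, consider the subcomplexes
\[
Z^j=G^j\cap D^{-1}G^j,\qquad I^j=G^{j+1}+DG^{j+1}.
\]
We have $Z^0=N_Y$ and $Z^{j+1}\subset I^j\subset Z^j$. The claim says that the
shuffle map is an isomorphism of complexes
\begin{equation}\label{eq:ZI}
H_j(Y)\otimes Q(R)\cong Z^j/I^j .
\end{equation}
Moreover $I^j/Z^{j+1}$ is acyclic. Indeed, if $g+Dg'$ is a cycle in it, with
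$g,g'\in G^{j+1}$, then $Dg\in G^{j+1}$, so $g\in Z^{j+1}$.

\smallskip\noindent\emph{Step 2: the kernel.}
Write $K=K(P_L[Y]\otimes R)\subset N_Y\otimes P$. At each point of $U$, a $p$-form
on $U\times Y$ is a sum of products of covectors on $U$ with forms of degree $\le p$
on $Y$. Hence $G^{p+1}\otimes P\subset K(\widetilde P[Y]\otimes R)$, and therefore
\[
I^p\otimes P\subset\pi K(\widetilde P[Y]\otimes R)\subset K .
\]
Also $L^\perp\times N(R)\subset K$, by \eqref{eq:fubini}.

Conversely, let $x\in K$. Exact forms are allowed as tests on each basis vector of
$P$. For $\alpha\in\Omega^j(Y)$ with $j<p$, use the form
$d(u_1\,du_2\cdots du_{p-j}\wedge\alpha)$, where the $u_i$ are new parameters.
Evaluating at $u_1=0$ gives $x\in G^p\otimes P$. Using $d\alpha$ with
$|\alpha|=p-1$, together with \eqref{eq:stokes}, gives $x\in Z^p\otimes P$.
Finally, using closed forms on $Y$ with arbitrary period in $L$ shows that the
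class of $x$ under \eqref{eq:ZI} lies in $L^\perp\otimes Q(R)$. Thus
\[
K=I^p\otimes P+L^\perp\times N(R),
\]
which proves (1).

\smallskip\noindent\emph{Step 3: the cohomology.}
Filter the target of the map in (2) by the subcomplexes $(Z^j\otimes P)/K$,
$0\le j\le p$. Filter its source by the terms coming from $H_{\ge j}(Y)$. On the
graded piece $j=p$ the map is an isomorphism, by Step 2. For $j<p$ it is a
quasi-isomorphism, by \eqref{eq:ZI} and the acyclicity of $I^j/Z^{j+1}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We fix $Y$, $M$ and $f$ as in the theorem. We first prove its analogue for the
minimal model of $M$, and then compare the minimal model with $\Omega(M)$.

\subsection{The Postnikov tower}

Let $X=\Sing M$, and let $(X_p)_{p\ge1}$ be a Postnikov tower in which $X_1$ is a
point and $X_p\to X_{p-1}$ is a principal $K(\pi_p,p)$-bundle, where
$\pi_p=\pi_p(M)$. The real minimal model of $M$ is $B=S(V)$, with
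$V^p=\Hom(\pi_p,\R)$ for $p\geq2$. Put $B_p=S(V^{\le p})$. There are compatible
quasi-isomorphisms $\rho_p\colon B_p\to\Omega(X_p)$ such that, for $v\in V^p$, the
form $\rho_p(v)$ restricts on the fibre to a representative of the class
$v\in H^p(K(\pi_p,p))$; see \cite{DGMS,GM}.

Let $T_p$ be the component of $f$ in $\Map(Y,X_p)$. The evaluation map
$T_p\times Y\to X_p$ and Remark~\ref{R:simp} give compatible cdga maps
\[
\psi\colon CH^Y(B_p)\to\Omega(T_p).
\]
A vertex $x$ of $T_p$ gives $\theta_x=x^*\rho_p\colon B_p\to\Omega(Y)$, and all
these maps are homotopic.

\begin{defn}
A cdga map from $B_p$ or $B$ to $\Omega(U\times Y)$ is \emph{admissible} if it is
homotopic to $\theta_f$. We regard $B_p^{\otimes Y}$ and $B^{\otimes Y}$ as
systems, whose tests are the integrands in \eqref{eq:It} for admissible $\theta$.
\end{defn}

By the homotopy extension property, an admissible map on $B_{p-1}$ extends to an
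admissible map on $B_p$, and to one on $B$.

Fix $p\ge2$ and put $P=V^p$. The simplicial group $\Gamma=\Map(Y,K(\pi_p,p))$ acts
on $\Map(Y,X_p)$. Let $\Pi\subset\pi_0\Gamma=H^p(Y;\pi_p)$ be the stabilizer of the
component $T_p$, and let $L\subset(H_p(Y)\otimes P)^*$ be the span of its image. We
use the notation of Section~\ref{S:closed}. We view $H_\bullet(Y)\otimes P$ as a
subspace of $CH^Y(B_p)$, which $D$ maps into $CH^Y(B_{p-1})$.

\begin{lem}\label{L:post}\quad
\begin{enumerate}
\item Let $\theta$ be admissible on $B_p$, and let $\eta\colon P\to\Omega(U\times Y)$
be a cochain map whose period lies in the image of $\Pi$. Then the map
$\theta+\eta$, obtained by adding $\eta$ on the generators $P$, is admissible.
\item For $\xi\in L^\perp$, the form $\psi(D\xi)$ is exact on $T_{p-1}$.
\item With the differential $d\xi=\psi(D\xi)$ on the source, $\psi$ induces a
quasi-isomorphism $\Omega(T_{p-1})\otimes S(H_L)\to\Omega(T_p)$.
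\end{enumerate}
\end{lem}

\begin{proof}
For $v\in P$, pull $\rho_p(v)$ back to $X_p\times K(\pi_p,p)$ by the action and by
the first projection. The difference is closed, since $d\rho_p(v)$ comes from
$X_{p-1}$. Its class is the pullback of $v\in H^p(K(\pi_p,p))$: as $K(\pi_p,p)$ is
$(p-1)$-connected, this can be checked on the two factors. We draw two
consequences.
\begin{itemize}
\item[(a)] For vertices $x$ of $T_p$ and $\gamma$ of $\Gamma$, the difference
$\theta_{x\gamma}-\theta_x$ on $P$ has period $[\gamma]$.
\item[(b)] On an orbit of the identity component $\Gamma_0$, the forms
$\psi(\zeta\otimes v)$, for $\zeta\in H_{<p}(Y)$, represent up to sign the slant
products of $ev^*v$ with $\zeta$. By Thom's theorem \cite{Th}, they induce an
isomorphism $S(H_{<p}(Y)\otimes P)\cong H^\bullet(\Gamma_0)$.
\end{itemize}

Adding a fixed $\eta$ preserves homotopies, and adding an exact $\eta$ does not
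change the homotopy class. So if $\eta$ has period $[\gamma]$, with
$[\gamma]\in\Pi$, then (a) gives
$\theta+\eta\simeq\theta_f+\eta\simeq\theta_{f\gamma}\simeq\theta_f$. This proves
(1).

The quotient $T'=T_p/\Gamma_0$ is a regular covering of $T_{p-1}$ with group $\Pi$.
For $\xi\in H_p(Y)\otimes P$, the differential of the function $\psi(\xi)$ comes
from $T_{p-1}$. Since $H^1(T')\to H^1(T_p)$ is injective, $\psi(\xi)$ comes from
$T'$. By (a), the deck transformation $\gamma\in\Pi$ adds to it the constant
$\langle\gamma,\xi\rangle$. If $\xi\in L^\perp$, it therefore descends to $T_{p-1}$.
This proves (2).

By (b) and the Hirsch lemma \cite{GM}, the map
$\Omega(T')\otimes S(H_{<p}(Y)\otimes P)\to\Omega(T_p)$ is a quasi-isomorphism. It
remains to prove the same for
\begin{equation}\label{eq:cover}
\Omega(T_{p-1})\otimes S(H^0_L)\to\Omega(T').
\end{equation}
We have $H^0_L\cong\Hom(\Pi,\R)$, so $\mathcal P=S(H_L^0)$ is the algebra of
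polynomial functions on the finitely generated abelian group $\Pi$. Let $\gamma$ act
on it by $\xi\mapsto\xi-\langle\gamma,\xi\rangle$. The assignment
$\xi\mapsto\psi(\xi)\otimes1+1\otimes\xi$ identifies the source of \eqref{eq:cover}
with $(\Omega(T')\otimes\mathcal P)^\Pi$, as one sees by induction on the polynomial
degree. The map \eqref{eq:cover} becomes evaluation at $0\in\Pi$.

The cohomology of this complex is computed by the Cartan--Leray spectral sequence,
with $E_2^{a,b}=H^a(\Pi;H^b(T')\otimes\mathcal P)$. The space $T_{p-1}$ is nilpotent
\cite[II.2]{HMR}, so $\Pi$ acts nilpotently on each $H^b(T')$ \cite[II.4--5]{BK}.
For any nilpotent real $\Pi$-module $H$, the groups $H^a(\Pi;H\otimes\mathcal P)$
vanish for $a>0$, and evaluation at $0$ is an isomorphism
$(H\otimes\mathcal P)^\Pi\to H$. For trivial $H$ this follows from the Koszul
complex of the difference operators on $\mathcal P$, and the general case follows by
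extensions. This proves (3).
\end{proof}

\subsection{Iterated integrals over the minimal model}

The auxiliary system $R$ in the next statement is needed for the induction, and
again in Section~\ref{S:deRham}.

\begin{prop}\label{P:minimal}
There are subspaces $0=\rr_1\subset\rr_2\subset\cdots$ of degree zero, with
$\rr_p\subset CH^Y(B_p)$, $\dim(\rr_p/\rr_{p-1})\le\dim(H_p(Y)\otimes V^p)$ and
$D\rr_p\subset K(B_{p-1}^{\otimes Y})$, such that the following hold.
\begin{enumerate}
\item For every basic system $R$,
\[
K(B_p^{\otimes Y}\otimes R)=\Def+D\Def+\rr_p\cdot N(B_p^{\otimes Y}\otimes R).
\]
\item For $p\ge2$, the map
$Q(B_{p-1}^{\otimes Y})\otimes S(H_L)\to Q(B_p^{\otimes Y})$ is a quasi-isomorphism,
where $d\xi=D\xi$ on the source.
\item The map $\psi$ induces a quasi-isomorphism $Q(B_p^{\otimes Y})\to\Omega(T_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p=1$ we have $B_1=\R$. Then (1) is Proposition~\ref{P:basic}, and (3) is
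trivial. Assume the statements for $p-1$.

\smallskip\noindent\emph{The new relations.}
Let $\xi$ run over a basis of $L^\perp$. By Lemma~\ref{L:post}(2) and statement (3)
for $p-1$, there is $g_\xi\in CH^Y(B_{p-1})$ of degree zero such that
\[
r_\xi=\xi-g_\xi\quad\text{satisfies}\quad Dr_\xi\in K(B_{p-1}^{\otimes Y}).
\]
So $\It_\theta(r_\xi)$ is a constant for every admissible $\theta$. A homotopy
between admissible maps over $U$ is an admissible map over $U\times\R$, so this
constant does not depend on $\theta$. We make it zero by adding a scalar to $g_\xi$.
The function $\psi(r_\xi)$ is then closed and vanishes at $f$, so it is zero. Let
$\rr_p$ be spanned by $\rr_{p-1}$ and the $r_\xi$.

\smallskip\noindent\emph{Proof of} (1).
Write $K$ and $K'$ for the left and right sides. By \eqref{eq:fubini} we have
$K'\subset K$. Let $F_m\subset N(B_p^{\otimes Y}\otimes R)$ be spanned by the
monomials containing at most $m$ generators from $P$ in total. Then
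\[
F_m/F_{m-1}=N(R^{(m)})_{\Sy_m},\qquad
R^{(m)}=P_L[Y]^{\otimes m}\otimes B_{p-1}^{\otimes Y}\otimes R .
\]

Let $x\in K\cap F_m$, and let $\hat x\in N(R^{(m)})$ be the symmetric representative
of its leading term. Take an admissible map on $B_{p-1}$ and a test $\tau$ of $R$,
over the same $U$. Extend the former to an admissible map $\theta$ on $B_p$. Let
$\eta_1,\dots,\eta_m$ have periods in the image of $\Pi$. By Lemma~\ref{L:post}(1),
the integral of $x$ against $\theta+\sum n_i\eta_i$ and $\tau$ vanishes for all
integers $n_i$. It is a polynomial in the $n_i$, and the coefficient of
$n_1\cdots n_m$ is
\[
m!\int(\eta_1\wedge\dots\wedge\eta_m\wedge\theta\wedge\tau)(\hat x).
\]
Such $\eta_i$ span all the tests of $P_L[Y]$. Hence $\hat x\in K(R^{(m)})$.

Conversely, we show that the image in $F_m/F_{m-1}$ of any element of $K(R^{(m)})$ is
the leading term of an element of $K'\cap F_m$. By Proposition~\ref{P:closed}(1)
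there are two cases. A product $\xi\times x'$, with $\xi$ in our basis of $L^\perp$,
is the leading term of a multiple of $r_\xi$. Next consider $\pi z$, with
$z\in K(\widetilde P[Y]^{\otimes m}\otimes B_{p-1}^{\otimes Y}\otimes R)$. The system
$\widetilde P[Y]^{\otimes m}\otimes R$ is basic. So, by induction, $z$ is a sum of an
element of $\Def+D\Def$ and of multiples of elements of $\rr_{p-1}$. The cochain map
$\widetilde P\to B_p$ extending the inclusion of $P$ induces a multiplication map
\[
\widetilde P[Y]^{\otimes m}\otimes B_{p-1}^{\otimes Y}\otimes R
\longrightarrow B_p^{\otimes Y}\otimes R .
\]
It is simplicial and $B_{p-1}^{\otimes Y}$-linear, and it preserves deficiency. It
therefore sends $z$ to an element of $K'\cap F_m$, whose leading term is $\pi z$.

Induction on $m$ now gives $K=K'$. It also shows that the leading terms of $K$ are
exactly the images of the spaces $K(R^{(m)})$.

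\smallskip\noindent\emph{Proof of} (2) \emph{and} (3).
Take $R=\R$. By what we just proved, the graded pieces of $Q(B_p^{\otimes Y})$ are
the complexes $Q(R^{(m)})_{\Sy_m}$. So (2) follows from
Proposition~\ref{P:closed}(2). The map $\psi$ kills $\Def$ and $\rr_p$, so by (1) it
factors through $Q(B_p^{\otimes Y})$. Finally,
$Q(B_{p-1}^{\otimes Y})\otimes S(H_L)\to\Omega(T_{p-1})\otimes S(H_L)$ is a
quasi-isomorphism, by induction and the filtration by word length in $H_L$. Hence
(3) follows from (2) and Lemma~\ref{L:post}(3).
\end{proof}

Put $\rr=\bigcup\rr_p$. Passing to the union, statement (1) holds for $B$ and $\rr$.

Let $A=\Omega(M)$. The $\rho_p$ give a quasi-isomorphism
$\rho'\colon B\to\Omega(X)\to\Omega(\Sing^\infty M)$. We lift it, up to homotopy, to a
quasi-isomorphism $\rho\colon B\to A$. For every plot $\phi$ of $M^Y_f$ we have
$\phi^*\rho\simeq f^*\rho\simeq\theta_f$. So $\rho$ induces a map
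$Q(B^{\otimes Y})\to\Chen(M^Y_f)$.

\begin{cor}\label{C:composite}
The composite $Q(B^{\otimes Y})\to\Chen(M^Y_f)\to\Omega(M^Y_f)$ is a
quasi-isomorphism.
\end{cor}

\begin{proof}
Let $T=\Sing^\infty(M^Y_f)$. The connectivity of $\Map(Y,X)\to\Map(Y,X_p)$ tends to
infinity with $p$. By Proposition~\ref{P:minimal}(3) and Lemma~\ref{L:smooth},
$\rho'$ induces a quasi-isomorphism $Q(B^{\otimes Y})\to\Omega(T)$.

A homotopy from $\rho'$ to $\rho$ gives a cdga map
$CH^Y(B)\to\Omega(T\times\Delta[1])$. This map kills $K(B_p^{\otimes Y})$, by
induction on $p$. Indeed, it kills $D\rr_p$, so it sends $\rr_p$ to constants, and
these vanish at the end corresponding to $\rho'$. Thus $\rho$ and $\rho'$ induce the
same map $H(Q(B^{\otimes Y}))\to H^\bullet(T)$. We conclude by Lemma~\ref{L:smooth}.
\end{proof}

\subsection{Passage to the de Rham algebra}\label{S:deRham}

We have to show that replacing $B$ by $A$ creates no new cohomology. We first turn
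$\rho$ into an inclusion.

Consider Sullivan's cylinder $B^I=B\otimes S(\bar V\oplus d\bar V)$, where
$|\bar v|=|v|-1\ge1$. Let $\iota$ be the derivation with $\iota v=\bar v$ and
$\iota\bar v=\iota d\bar v=0$. The two ends of the cylinder are the inclusion of $B$
and its composite with $\exp(d\iota+\iota d)$. Using the first end, form
\[
A'=A\otimes_BB^I=A\otimes S(\bar V\oplus d\bar V).
\]
Let $j\colon B\to A'$ be given by the second end, and let $q\colon A'\to A$ kill
$\bar V$ and $d\bar V$. Then $qj=\rho$, so $j$ is a quasi-isomorphism. By minimality,
$j(v)-d\bar v$ involves only $A$ and the generators associated with $V^{<|v|}$.
Identifying $B$ with $j(B)$, we get an isomorphism of graded algebras
\[
A'=B\otimes\cE,\qquad\cE=A\otimes S(\bar V),
\]
in which $d\bar v\in B\otimes A\otimes S(\bar V^{<|\bar v|})$.

\begin{lem}\label{L:W}
There is an acyclic subcomplex $W\subset A'$ such that $A'=B\oplus(B\otimes W)$ as
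differential graded $B$-modules.
\end{lem}

\begin{proof}
Put $\bar\cE=\cE/\R$. The complex $A'/B=B\otimes\bar\cE$ is acyclic. Give $\bar\cE$
the differential of the quotient by $B^{>0}\otimes\bar\cE$. Suppose that $n$ is the
lowest degree in which $H(\bar\cE)\neq0$. Since $B^1=0$, filtering by the degree in
$B$ shows that $B^{>0}\otimes\bar\cE$ has no cohomology in degrees $\le n+1$. Then
$H^n(A'/B)\ne0$, which is absurd. So $\bar\cE$ is acyclic.

Lift a complement of the cocycles of $\bar\cE$ to a graded subspace $W'\subset\cE$,
and put $W=W'\oplus dW'\subset A'$. The map $B\otimes W\to A'/B$ of free graded
$B$-modules is an isomorphism modulo $B^{>0}$, hence an isomorphism.
\end{proof}

Call a cdga map $A'\to\Omega(U\times Y)$ \emph{admissible} if its restriction to $A$
is $\phi^*$ for a plot $\phi$ of $M^Y_f$. This makes $A'^{\otimes Y}$ a system. Such a
map amounts to the plot $\phi$ together with a homotopy starting at $\phi^*\rho$. So
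its restriction to $B$ is admissible. Conversely, every admissible map on $B$ extends
to an admissible map on $A'$ whose plot is constant with value $f$.

Let $F_r\subset CH^Y(A')$ be spanned by the monomials with at most $r$ factors in
$B\otimes W$ and all other factors in $B$. Let $W_r$ be the basic system with $s=r$
and $P_1=\dots=P_r=W$. A face map that merges two factors in $B\otimes W$ lowers the
filtration. Hence
\[
F_r/F_{r-1}=N(B^{\otimes Y}\otimes W_r)_{\Sy_r}.
\]

\begin{lem}\label{L:leading}
If $x\in K(A'^{\otimes Y})\cap F_r$, then the symmetric representative of its leading
term lies in $K(B^{\otimes Y}\otimes W_r)$.
\end{lem}

\begin{proof}
Write $x$ as the sum of the images, under multiplication, of symmetric elements
$x_m\in N(B^{\otimes Y}\otimes W[Y]^{\otimes m})$, $m\le r$. These involve only a
finite-dimensional subcomplex $W^\circ\subset W$. Fix an admissible map $\theta$ on
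$B$ over $U$, and an extension $\theta_0$ to $A'$ with constant plot $f$. Put
\[
\Phi(\eta_1,\dots,\eta_r)=\int(\theta\wedge\eta_1\wedge\dots\wedge\eta_r)(x_r).
\]
Let $O_1,\dots,O_r\subset|Y|$ be disjoint open sets. We must show that $\Phi$ vanishes
on all cochain maps $\eta_i\colon W\to\Omega(U\times Y)$ supported in $O_i$.

\smallskip\noindent\emph{Step 1: variations.}
For $O\subset|Y|$ open, an \emph{$O$-variation} is a cdga map
$\Theta\colon A'\to\Omega(U\times\R\times Y)$ such that, for some compact $C\subset O$:
\begin{itemize}
\item[-] $\Theta|_B=\theta$, and $\Theta-\theta_0$ is supported in $C$;
\item[-] $\Theta|_A=\phi^*$, where the plot $\phi$ is smoothly homotopic to the
constant plot $f$ through plots that agree with $f$ outside $C$.
\end{itemize}
Let $s$ be the coordinate on $\R$, and let $\Theta_s$ be the restriction of $\Theta$
to a slice. Contracting with $\partial/\partial s$ and restricting to $s=0$ gives a
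$B$-linear map $\beta\colon A'/B\to\Omega(U\times Y)$ of degree $-1$, supported in
$O$. By Cartan's formula, the derivative of $\Theta_s$ at $s=0$ is
$[d,\beta]=d\beta+\beta d$. Let $\mathcal V(O)$ be the span of these maps $\beta$. It
is a module over $\Omega^0(U\times Y)$, because the substitution $s\mapsto\chi s$
replaces $\beta$ by $\chi\beta$.

Let $\theta_i$ be a slice of an $O_i$-variation, for $i=1,\dots,r$. As the supports
are disjoint, $\theta_I=\theta_0+\sum_{i\in I}(\theta_i-\theta_0)$ is an admissible
cdga map for each $I\subset\{1,\dots,r\}$. The contribution of $x_m$ to
$\It_{\theta_I}(x)$ is a homogeneous polynomial of degree $m$ in $\theta_I|_W$. Hence
\[
0=\sum_I(-1)^{r-\#I}\It_{\theta_I}(x)
=r!\,\Phi(\theta_1-\theta_0,\dots,\theta_r-\theta_0).
\]
Differentiating in the $r$ slice parameters gives
\begin{equation}\label{eq:var}
\Phi([d,\beta_1],\dots,[d,\beta_r])=0\qquad\text{for }\beta_i\in\mathcal V(O_i).
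\end{equation}

\smallskip\noindent\emph{Step 2: variations with a prescribed value.}
Fix $u_0\in U$, a nondegenerate $n$-simplex $\sigma$, and an interior point
$t^0\in\Delta^n$ with $z=\sigma(t^0)\in O$. Let $\mathsf T$ be the tangent space of
$U\times\Delta^n$ at $(u_0,t^0)$. The value of a variation at $(u_0,0,t^0)$ restricts
to a map of graded algebras $\kappa\colon\cE\to\Lambda(\mathsf T\oplus\R)^*$. This map
is given by a point $b\in M$, a linear map $\mathsf T\oplus\R\to T_bM$, and the values
on $\bar V$. We show that these data can be prescribed arbitrarily.

Since $M$ is connected, a composite of flows of compactly supported vector fields
gives a smooth map $G\colon\R^e\times M\to M$ with the following properties:
$G(0,\cdot)=\mathrm{id}$, and $G(\cdot,f(z))$ takes the value $b$ at a point where it
is a submersion. Let $C\subset O$ be a compact neighbourhood of $z$. By (E), there is
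$g\in\Omega^0(U\times\R\times Y)^e$, supported in $C$, such that $\phi=G(g,f)$ has the
prescribed $1$-jet at $(u_0,0,t^0)$. The maps $G(s'g,f)$, $s'\in\R$, form a homotopy
from $f$ to $\phi$.

Together with $\theta$, this homotopy defines a cdga map
$\widetilde\Theta\colon B\otimes A\to\Omega(U\times\R^2\times Y)$. It is congruent to
$\theta_0$ modulo the ideal $\mathcal J$ of forms that are supported in $C$ and pull
back to zero on $s'=0$. Integration in $s'$ shows that $\mathcal J$ is acyclic. We
extend $\widetilde\Theta$ over a basis of $\bar V$, in order of degree, keeping this
congruence. At each stage $\widetilde\Theta(d\bar v)-\theta_0(d\bar v)=d\omega$ for
some $\omega\in\mathcal J$, and we set
\[
\widetilde\Theta(\bar v)=\theta_0(\bar v)+\omega+d(s'\omega'),
\]
where $\omega'\in\Omega(U\times\R\times Y)$ is supported in $C$. Since $|\bar v|\ge1$,
the value of $d\omega'$ at $(u_0,0,t^0)$ can be chosen freely. Restricting to $s'=1$
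gives the required variation.

\smallskip\noindent\emph{Step 3: the values of $\mathcal V(O)$ at $(u_0,t^0)$ span
$\Hom^{-1}(W^\circ,\Lambda\mathsf T^*)$.}
Choose a finite-dimensional graded subspace $\cE^\circ\subset\bar\cE$ with
$W^\circ\subset B\otimes\cE^\circ$ in $A'/B$. Let $B$ act on $\Lambda\mathsf T^*$
through the value of $\theta$. Every linear map on $W^\circ$ extends to a $B$-linear
map on $A'/B$, and the restriction of a $B$-linear map to $\cE^\circ$ determines its
restriction to $W^\circ$. So it suffices to prove the assertion with $\cE^\circ$ in
place of $W^\circ$.

A linear form on $\Hom^{-1}(\cE^\circ,\Lambda\mathsf T^*)$ is a family of elements
$e_J\in\cE^\circ$ of degree $\#J+1$, indexed by the subsets $J$ of a basis of
$\mathsf T$. If it annihilates the values of $\mathcal V(O)$, then
$\sum_J\kappa(e_J)(\partial/\partial s,J)=0$ for all $\kappa$ as in Step 2. Rescaling
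the basis vectors shows that each term vanishes separately.

Suppose that $e_J\ne0$. Choose $b\in M$ at which its value in
$S(T_b^*M\oplus\bar V)$ is nonzero, where $T_b^*M$ has degree $1$. Let
$w_1^{n_1}\cdots w_l^{n_l}$ be a monomial occurring in this value. Split the $\#J+1$
covectors dual to $\partial/\partial s$ and $J$ into disjoint blocks, $n_i$ of them of
size $|w_i|$. Let $\kappa(w_i)$ be the sum of the products of its $n_i$ blocks, and
let $\kappa$ kill the other generators. Then our monomial goes to $\pm\prod n_i!$
times the product of all these covectors, and every other monomial of the same degree
goes to zero. This is a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix cochain maps $\eta_2,\dots,\eta_r$ and $u_0\in U$, and put
$\ell(\beta)=\Phi([d,\beta],\eta_2,\dots,\eta_r)(u_0)$. We show that if $\ell$ vanishes
on $\mathcal V(O_1)$, then it vanishes on every $\beta\colon W\to\Omega(U\times Y)$ of
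degree $-1$ supported in $O_1$.

By Stokes' formula, $\ell(\beta)$ is the value at $u_0$ of
\[
\pm\,d\!\int(\theta\wedge\beta\wedge\eta_2\wedge\dots\wedge\eta_r)(x_r)
\ \pm\int(\theta\wedge\beta\wedge\eta_2\wedge\dots\wedge\eta_r)(Dx_r).
\]
So $\ell(\beta)=\sum_\sigma\ell_\sigma(\sigma^*\beta)$, summed over the nondegenerate
simplices. Each $\ell_\sigma$ is a sum of integrals in which $\sigma^*\beta$ is pulled
back along a coordinate projection and is differentiated only in the direction of $U$.

Suppose that some $\ell_\sigma$ is nonzero on a map $\beta$ supported in $O_1$, and
take such a $\sigma$ of maximal dimension. By dominated convergence, we may replace
$\sigma^*\beta$ by a map $\beta'$ whose support is compact and lies in the part of the
open simplex that maps to $O_1$. By Step 3, a partition of unity, and a cutoff near
$u_0$, we may also assume that
\[
\beta'=\sum_i\chi_i\,\sigma^*\beta^i\quad\text{on }W^\circ .
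\]
Here $\beta^i\in\mathcal V(O_1)$, and the $\chi_i$ are smooth functions with compact
support in the interior. Extend the $\chi_i$ by (E), and consider
$\sum\chi_i\beta^i\in\mathcal V(O_1)$. It vanishes on the other simplices of dimension
$\le\dim\sigma$, and the simplices of higher dimension contribute nothing by
maximality. Hence $\ell$ takes the value $\ell_\sigma(\beta')\ne0$ on it, which is a
contradiction.

Applying this to the $r$ arguments in turn extends \eqref{eq:var} to all $\beta_i$
supported in $O_i$. Finally, if $h$ is a contraction of $W$, then any cochain map
$\eta_i$ supported in $O_i$ equals $[d,\eta_ih]$.
\end{proof}

\begin{prop}\label{P:compare}
We have $K(A'^{\otimes Y})=\Def+D\Def+\rr\cdot CH^Y(A')$, and the map
$Q(B^{\otimes Y})\to Q(A'^{\otimes Y})$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $K'$ be the right side of the equality. Clearly $K'\subset K(A'^{\otimes Y})$. By
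Proposition~\ref{P:minimal}(1),
\begin{equation}\label{eq:KW}
K(B^{\otimes Y}\otimes W_r)=\Def+D\Def+\rr\cdot N(B^{\otimes Y}\otimes W_r).
\end{equation}
An element of this space lifts to an element of the same form in
$N(B^{\otimes Y}\otimes W[Y]^{\otimes r})$. Multiplication sends the lift to an element
of $K'\cap F_r$ with the given leading term. With Lemma~\ref{L:leading} and induction
on $r$, this proves the equality. It also identifies the graded pieces of
$Q(A'^{\otimes Y})$ with the complexes $Q(B^{\otimes Y}\otimes W_r)_{\Sy_r}$.

The piece $r=0$ is $Q(B^{\otimes Y})$. For $r\ge1$, apply a contraction of $W$ to the
first factor. This gives an operator $h$ on $N(B^{\otimes Y}\otimes W_r)$ with
$Dh+hD=1$. It preserves $\Def$, because it lowers the degree of one factor. Hence it
preserves $\Def+D\Def$. It also commutes with multiplication by $\rr$. By
\eqref{eq:KW} it descends to a contraction of $Q(B^{\otimes Y}\otimes W_r)$. Taking
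$\Sy_r$-coinvariants is exact, so the pieces with $r\ge1$ are acyclic.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:main}}\label{S:end}

Admissible maps on $A'$ restrict on $A$ to plots of $M^Y_f$, and $\phi^*q$ is
admissible for each such plot $\phi$. So the inclusion $A\to A'$ and the retraction $q$
make $\Chen(M^Y_f)$ a retract of $Q(A'^{\otimes Y})$, and
$\Ker\It_f=qK(A'^{\otimes Y})$. Part ii) follows from Proposition~\ref{P:compare}, with
the $r_i$ the images under $\rho$ of a basis of $\rr$.

For part i), consider
\[
Q(B^{\otimes Y})\longrightarrow Q(A'^{\otimes Y})\overset{q}{\longrightarrow}
\Chen(M^Y_f)\longrightarrow\Omega(M^Y_f).
\]
In cohomology, the first map is bijective by Proposition~\ref{P:compare}. The second is
surjective, being a retraction. The composite of all three is bijective by
Corollary~\ref{C:composite}. So all three maps are quasi-isomorphisms.
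Lemma~\ref{L:smooth} gives the identification with singular cohomology. \hfill$\Box$

\section{Applications}\label{S:app}

\subsection{Acyclicity of the kernel}

We now settle the conjecture of \cite{GTZ}.

\begin{cor}\label{C:conj}
Let $M$ be simply connected and of finite type, and assume that
$H_i(Y;\R)\otimes\pi_j(M)=0$ whenever $i\ge j\ge2$. Then for every $f$,
\[
\Ker\It_f=\Ker\It=\Def+D\Def,
\]
and this complex is acyclic. In particular, if $M$ is $\dim(Y)$-connected, then both
maps $CH^Y(\Omega(M))\to\Chen(M^Y)\to\Omega(M^Y)$ are quasi-isomorphisms.
\end{cor}

\begin{proof}
The hypothesis gives $l=0$ in Theorem~\ref{T:main}, which proves the equalities. It
also gives $H_L=H_\bullet(Y)\otimes V^p$ for every $p$. The map
\[
CH^Y(B_{p-1})\otimes S(H_\bullet(Y)\otimes V^p)\longrightarrow CH^Y(B_p)
\]
is a quasi-isomorphism: filter by the number of generators from $V^p$ and apply the
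Eilenberg--Zilber theorem. Comparing with Proposition~\ref{P:minimal}(2), we see by
induction that $CH^Y(B)\to Q(B^{\otimes Y})$ is a quasi-isomorphism. So is
$CH^Y(B)\to CH^Y(A)$, by the filtration by simplicial degree. So is
$Q(B^{\otimes Y})\to\Chen(M^Y_f)$, by Section~\ref{S:end}. Hence the surjection
$CH^Y(A)\to\Chen(M^Y_f)$ is a quasi-isomorphism, and its kernel is acyclic. Finally, if
$M$ is $\dim(Y)$-connected, then the hypothesis holds and $M^Y$ is connected.
\end{proof}

The only case of the conjecture in which $M$ need not be simply connected is
$\dim Y=0$. There $\It$ is injective on the normalized complex
$\Omega(M)^{\otimes Y_0}$, so the conjecture holds trivially.

\subsection{Mapping spaces of surfaces}

In dimension two, the relations of degree zero just record the periods of $f$.

\begin{cor}\label{C:surf}
Let $Y$ have dimension $2$, and let $M$ be simply connected and of finite type. Let
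$\mathcal I_f\subset CH^Y(\Omega(M))$ be the ideal generated by the elements
$\zeta\otimes a-\int_\zeta f^*a$, where $\zeta$ is a $2$-cycle of $Y$ and $a$ is a
closed $2$-form on $M$. Then iterated integration is an injective quasi-isomorphism of
algebras
\[
CH^Y(\Omega(M))\big/(\Def+D\Def+\mathcal I_f)\longrightarrow\Omega(M^Y_f).
\]
\end{cor}

\begin{proof}
Periods are homotopy invariant, so $\mathcal I_f\subset\Ker\It_f$. We have
$\rr=\rr_2$, since $H_p(Y)=0$ for $p>2$. As $B_1=\R$, each $g_\xi$ is a scalar, namely
the value of $\xi$ at $f$. Hence $\rho(\rr)\subset\mathcal I_f$, and
Theorem~\ref{T:main} applies.
\end{proof}

\begin{ex}[Self-maps of the $2$-sphere]
Let $Y$ model $S^2$, with fundamental cycle $\zeta$ and a vertex $o$. Let $M=S^2$, with
an area form $a$ of total area $1$. Choose a $3$-chain $c$ on $Y\times Y$ whose boundary
is the diagonal cycle minus $\zeta\times o+o\times\zeta$. Let $x\in CH^Y(\Omega(M))$ be
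the element of degree $1$ defined by $c\otimes a\otimes a$. Since $a\wedge a=0$, we have
$Dx=\pm2(\zeta\otimes a)\cdot(o\otimes a)$. On the component of maps of degree $n$, this
becomes
\[
d\,\It_f(x)=\pm2n\;ev_o^*a .
\]
So for $n\ne0$ the form $ev_o^*a$ is the differential of an iterated integral, while for
$n=0$ the $1$-form $\It_f(x)$ is closed. The Hochschild complex is the same for all $n$;
its quotients tell these cases apart.
\end{ex}

\end{document}
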